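# Growing terminal blocks of primes in Pisot numeration systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Verwee proved that, in the numeration system of an irreducible Pisot-unit recurrence with dominant root $\varphi$, a fixed terminal block word of digit-length $m$ has frequency $\varphi^{-m}$ among the primes. We show that the word may prescribe more than a quarter of the digits. There is an absolute constant $c_0>1/4$ such that, in every such system, the asymptotic formula for primes up to $X$ holds with a power saving, uniformly for $m\le c_0\log_\varphi X$. The proof gives the same exponent for simultaneous approximation by primes to badly approximable vectors of any dimension.

## 1. Introduction

In an integer base, fixing the last digits of a prime fixes its residue class. Letting the number of digits grow leads to the harder question of uniformity in the modulus. We study this question for recurrence numeration.

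**Definition 1.1.** Let $L\ge2$, and let $h_1,\dots,h_L$ be positive integers with $h_L=1$. Put $H_n=0$ for $n\le0$, $H_1=1$, and $H_n=h_1H_{n-1}+\dots+h_LH_{n-L}$ for $n\ge2$. The *semi-proper blocks* are the words $(j,h_{i-1},\dots,h_1)$ with $1\le i\le L$ and $0\le j<h_i$. Let $\mathcal B_e$ be the set of concatenations of $e$ blocks, and let $\operatorname{len}(B)$ be the number of digits of $B$.

Every $n\ge0$ has a unique expansion $n=\sum a_kH_k$ in which $(a_1,a_2,\dots)$ is a concatenation of blocks [CV, Theorem 2.3]. Its first $e$ blocks form the *terminal block word* $\mathrm{TB}_e(n)$.

We assume, as in [CV], that $x^L-h_1x^{L-1}-\dots-h_L$ is the minimal polynomial of a Pisot number $\varphi$. Chang and Verwee [CV, Theorem 1.6] prove that, for fixed $B\in\mathcal B_e$,
$$\#\{p\le X:\mathrm{TB}_e(p)=B\}\sim\varphi^{-\operatorname{len}(B)}\pi(X).$$
Their Problem 1 asks for a nontrivial range in which $\operatorname{len}(B)$ may grow with $X$. We obtain a range that does not depend on the system.

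**Theorem 1.2.** *There is an absolute constant $c_0>1/4$ with the following property. For every system as above there is $\eta>0$ such that*
$$\#\{p\le X:\mathrm{TB}_e(p)=B\}=\frac{\pi(X)}{\varphi^{\operatorname{len}(B)}}\bigl(1+O(X^{-\eta})\bigr)$$
*for all $e\ge1$ and all $B\in\mathcal B_e$ with $\operatorname{len}(B)\le c_0\log_\varphi X$. The implied constant depends only on the system.*

In particular, every sufficiently long block word with $m$ digits terminates a prime with fewer than $4m$ digits. The argument also applies outside numeration.

**Theorem 1.3.** *Let $\mathbf v\in\mathbb R^d$ be badly approximable, that is, $\inf_{n\ge1}n\max_i\|nv_i\|^d>0$. With the same $c_0$, there is $\eta>0$ such that*
$$\#\{p\le X:\|pv_i-y_i\|\le\rho\text{ for all }i\}=(2\rho)^d\pi(X)\bigl(1+O(X^{-\eta})\bigr),$$
*uniformly for $\mathbf y\in\mathbb R^d$ and $X^{-c_0/d}\le\rho<1/2$.*

Fixed endings of primes were treated before [CV] by Davletyarova, Zhukova and Shutov for Fibonacci-type systems, and by Shutov for nonincreasing coefficients; see the account in [CV, §1].

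For $L=2$, growing endings correspond to shrinking intervals for $\alpha p$ modulo one. Vaughan's method [Va] then gives an asymptotic formula for every exponent below $1/4$. Sieve methods find primes in shorter intervals, with exponents up to $9/28$ [Ji] and, for intervals centred at $0$, up to $1/3$ [Ma], but they give no asymptotic formula. Simultaneous approximation to algebraic numbers by primes was studied by Balog and Friedlander [BF] and by Harman [Ha], with exponents that deteriorate as the degree grows. Theorems 1.2 and 1.3 pass Vaughan's one-dimensional exponent in every dimension.

Maynard, Pandey and Radziwiłł [MPR] recently passed a related barrier for a single exponential sum over primes. They use large value estimates for Dirichlet polynomials of Guth–Maynard type. We do not use these estimates.

### Strategy of the proof

By [CV], a terminal word of length $m$ is detected by a linear orbit on a torus entering a window of volume $1/Q$, where $Q=\varphi^m$. This leads to about $Q$ exponential sums over primes, in which we must save more than a factor $Q$ on average.

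We first prove sharp upper bounds for two moments of a lattice point count. Applied to a slightly smaller window, they give power savings for linear and bilinear sums, in ranges independent of the dimension. The use of successive minima follows Konyagin [Ko]; see also [Ke, AS], and [HJ] for lattices in the $\alpha p$ problem.

When $Q$ is slightly larger than $X^{1/4}$, these estimates miss only products of four smooth variables of size about $X^{1/4}$. Summing over two of them produces a function on a closed horocycle. We apply Burgess's shift [Bu] to a third. Uniformity in the sense of Gowers [Go] takes the place of the Weil bound. We deduce it from mixing, in the spirit of Venkatesh [Ve].

Section 2 prepares the windows and Section 3 proves the moment bounds. Sections 4 and 5 estimate the multilinear sums, and Section 6 proves the theorems.

**Notation.** We put $d=L-1$ and $\mathrm e(x)=\exp(2\pi ix)$. The sup norm of a vector is $|\cdot|$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. We write $F\lesssim G$ if $F\ll_\varepsilon X^\varepsilon G$ for every $\varepsilon>0$. All ranges are bounded by powers of $X$, so divisor functions and numbers of dyadic ranges are $\lesssim1$.

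## 2. Rauzy windows and admissible matrices

We recall the toral model of [CV] and establish the quantitative properties that we need.

Let $\iota:\mathbb Q(\varphi)\to E_s$ list the contracting conjugates, one from each complex pair. Put
$$\xi_r=\varphi^{-r}+h_{L-1}\varphi^{-(r-1)}+\dots+h_{L-r+1}\varphi^{-1}\qquad(1\le r\le d).$$
The vectors $\iota(\xi_r)$ form a real basis of $E_s$ [CV, Lemma 6.2], which we use to identify $E_s$ with $\mathbb R^d$. Let $\mathbf v=\iota(1)$, and define the matrix $\Phi$ by $\Phi\iota(x)=\iota(\varphi x)$. Then $\Phi^m\to0$ and $|\det\Phi|=1/\varphi$.

If $n$ has digits $a_k$, put $z(n)=\iota(\sum a_k\varphi^{k-1})$. Let $\mathcal R$ be the closure of $\{z(n):n\ge0\}$, and $\mathcal R_B$ that of $\{z(n):\mathrm{TB}_e(n)=B\}$. If $B$ has digits $b_k$, put
$$f_B(\mathbf x)=\iota\Bigl(\sum b_k\varphi^{k-1}\Bigr)+\Phi^{\operatorname{len}(B)}\mathbf x,$$
so that $f_{BB'}=f_B\circ f_{B'}$.

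**Proposition 2.1** ([CV, Propositions 5.8, 5.9, 6.4, 6.6, 6.8]). *One has $z(n)\equiv n\mathbf v\pmod{\mathbb Z^d}$. The set $\mathcal R$ is compact, has volume $1$ and null boundary, and its $\mathbb Z^d$-translates have null overlaps. One has $\mathcal R_B=f_B(\mathcal R)$. For each $e$, the sets $\mathcal R_B$ with $B\in\mathcal B_e$ cover $\mathcal R$ with null overlaps.*

**Lemma 2.2.**

(a) *If $\mathrm{TB}_e(n)=B$, then $n\mathbf v\in\mathcal R_B+\mathbb Z^d$. Conversely, if $n\mathbf v-\mathbf k\in\operatorname{int}\mathcal R_B$ with $\mathbf k\in\mathbb Z^d$, then $\mathrm{TB}_e(n)=B$ and $\mathbf k$ is unique.*

(b) *For some $\nu>0$, the $\varepsilon$-neighbourhood of $\partial\mathcal R$ has volume $O(\varepsilon^\nu)$ for $0<\varepsilon<1$.*

*Proof.* The set $\mathcal R$ has nonempty interior and is a union of arbitrarily small affine copies of itself. Hence $\mathcal R$ and all $\mathcal R_B$ are closures of their interiors. For $B,B'\in\mathcal B_e$, it follows that $\operatorname{int}\mathcal R_B$ meets $\mathcal R_{B'}+\mathbf k$ only if $B'=B$ and $\mathbf k=0$. This gives (a).

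Choose $B_0\in\mathcal B_{e_0}$ with $\mathcal R_{B_0}\subset\operatorname{int}\mathcal R$. If $B$ contains $B_0$ as a run of blocks, then $\mathcal R_B\subset\operatorname{int}\mathcal R$. Thus $\partial\mathcal R$ is covered by the $\mathcal R_B$ with $B=B_1\cdots B_j$ and all $B_i\in\mathcal B_{e_0}\setminus\{B_0\}$. Their total volume is $(1-\varphi^{-\operatorname{len}(B_0)})^j$.

Take $j=\lfloor c\log(1/\varepsilon)\rfloor$, with $c>0$ so small that $\Phi^{-\operatorname{len}(B)}$ has norm at most $1/\varepsilon$. The $\varepsilon$-neighbourhood of $\mathcal R_B$ then lies in the image under $f_B$ of the $1$-neighbourhood of $\mathcal R$. Its volume is $O(\operatorname{vol}\mathcal R_B)$, and (b) follows. ∎

The windows may be very eccentric, since the conjugates of $\varphi$ need not have equal moduli. The next condition allows for this.

**Definition 2.3.** Let $\mathbf v\in\mathbb R^d$ and $\kappa>0$. A matrix $A\in\mathrm{GL}_d(\mathbb R)$ is *admissible of level $Q$* if $Q=|\det A|^{-1}\ge1$ and, for all nonzero $(n,\mathbf k)\in\mathbb Z\times\mathbb Z^d$,
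$$(|n|+|\mathbf z|)\,|\mathbf z|^d\ge\kappa Q,\qquad\text{where }\mathbf z=A^{-1}(n\mathbf v-\mathbf k).\tag{2.1}$$

For $t\ge1$, the matrix $A/t$ is then admissible of level $t^dQ$, with the same $\kappa$.

**Lemma 2.4.** *For $\mathbf v=\iota(1)$, the matrix $\Phi^m$ is admissible of level $\varphi^m$, with $\kappa$ independent of $m\ge0$.*

*Proof.* The number $\xi=n-\sum k_r\xi_r$ is an algebraic integer, since $\varphi$ is a unit. It is nonzero, since $1,\varphi^{-1},\dots,\varphi^{-d}$ are linearly independent over $\mathbb Q$. As $\iota(\xi)=\Phi^m\mathbf z$, the product of its $d$ other conjugates is $O(\varphi^{-m}|\mathbf z|^d)$. Also $|\xi|\ll|n|+|\mathbf k|\ll|n|+|\mathbf z|$. The norm of $\xi$ has absolute value at least $1$, which gives (2.1). ∎

From now on $d\ge1$ and $\mathbf v\in\mathbb R^d$ are arbitrary, $L=d+1$, and $A$ is admissible of level $Q$. Implied constants may depend on $d$ and $\kappa$.

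## 3. Moments of lattice point counts

### 3.1. The lattices

We use standard facts from the geometry of numbers [Ca]. A lattice $\Gamma\subset\mathbb R^r$ with successive minima $\lambda_i$ and dual $\Gamma^*$ satisfies
$$\#\{x\in\Gamma:|x|\le s\}\asymp\prod_i\max(1,s/\lambda_i),\qquad\prod_i\lambda_i\asymp\det\Gamma,\qquad\lambda_i(\Gamma)\lambda_{r+1-i}(\Gamma^*)\asymp1.\tag{3.1}$$
Also, a convex planar region of area $a$, symmetric about $0$, contains $O(a)$ integer points unless these are collinear. In all cases it contains $O(1+a)$ primitive points.

Put $\theta_{\mathbf h}=\mathbf h\cdot\mathbf v$, $\Theta(s)=\{\mathbf h\in\mathbb Z^d:|A^{\mathsf T}\mathbf h|\le s\}$ and $\Theta=\Theta(1)$. For $n\in\mathbb Z$ and $M\ge1$, consider the dual pair of lattices
$$\mathcal L_n(M)=\bigl\{(x/M,\ A^{-1}(xn\mathbf v-\mathbf k))\bigr\},\qquad\mathcal L_n(M)^*=\bigl\{(M(a-n\theta_{\mathbf h}),\ A^{\mathsf T}\mathbf h)\bigr\},$$
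where $(x,\mathbf k)$ and $(a,\mathbf h)$ run over $\mathbb Z^L$. The first has determinant $Q/M$. Define
$$\mathcal D_n(M,s)=\{(a,\mathbf h):\mathbf h\in\Theta(s),\ |n\theta_{\mathbf h}-a|\le s/M\},\qquad J_n(M)=\#\mathcal D_n(M,1).$$

**Lemma 3.1.**

(a) *All minima of $\mathcal L_1(M)$ are $\asymp(Q/M)^{1/L}$, and all minima of $A^{-1}\mathbb Z^d$ are $\gg Q^{1/L}$.*

(b) *A subspace of dimension $k$ contains $O(Q^{(k+1)/L})$ points of $\Theta$. Moreover, $\#\Theta(s)\ll s^dQ$ for $s\gg Q^{-1/L}$, and $\#\Theta(s)\ll1+sQ^{2/L}$ for $s\ll Q^{-1/L}$.*

*Proof.* The lower bounds in (a) follow from (2.1). The upper bound follows by comparison with the determinant. The minima of $A^{\mathsf T}\mathbb Z^d$ are therefore $\ll Q^{-1/L}$ and have product $\asymp1/Q$. So the product of the first $k$ of them is $\gg Q^{-(k+1)/L}$. Now (3.1) gives (b). ∎

### 3.2. The first moment

**Lemma 3.2.** *For $M,N\ge1$ and every integer $q\ge1$,*
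$$\sum_{n\le N}J_{qn}(M)\lesssim N\bigl(Q/M+J_q(MN)\bigr).\tag{3.2}$$
*If $t\ge1$ and $M>t^LQ$, then*
$$\sum_{n\le N}\bigl(J_n(M)-1\bigr)\lesssim N/t.\tag{3.3}$$

*Proof.* Let $r_n(M)$ count the vectors of $\mathcal L_n(M)$ of norm at most $1$. By (3.1), $r_n(M)\asymp(M/Q)J_n(M)$. Only $O(1)$ of these vectors have $x=0$. Grouping the others according to $xn$ gives
$$\sum_{n\le N}r_{qn}(M)\lesssim N+r_q(MN),$$
which is (3.2). For $q=1$ and $M\ge Q$, the right side of (3.2) is $O(N)$ by Lemma 3.1(a).

Apply this last bound to $A/t$ and $M/t$. Each nonzero $(a,\mathbf h)\in\mathcal D_n(M,1)$ contributes its multiples $(ja,j\mathbf h)$ with $1\le j\le t$. By the divisor bound, each vector arises $\lesssim1$ times. This proves (3.3). ∎

### 3.3. The second moment

**Proposition 3.3.** *If $M\ge Q$, $N\ge1$ and $Q\le(MN)^{3/11}$, then $\sum_{n\le N}J_n(M)^2\lesssim N$.*

*Proof.* In this proof put $X=MN$, $\Delta=M/Q$ and $J_n=J_n(M)$. We may take $Q$ large, since otherwise $J_n\ll1$. Then an element of $\mathcal D_n(M,1)$ is determined by $\mathbf h$. Let $k=k(n)$ be the dimension of the span of $\mathcal D_n(M,1)$. By Lemma 3.1(b),
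$$J_n\ll Q^{(k+1)/L}.\tag{3.4}$$

*Step 1: large rank.* If $k=L$, then $J_n\ll1$ by (3.1). Fix $k<L$, and consider the $n$ with $k(n)=k$ and $J_n\asymp J$. The last $L-k$ minima of $\mathcal L_n(M)^*$ have product $\asymp J\Delta$. Hence $\mathcal L_n(M)$ has a nonzero vector of norm at most $s$, where $s\asymp(J\Delta)^{-1/(L-k)}$.

This vector has $x\ne0$, because $Q$ is large. The pair $(xn,\mathbf k)$ gives a nonzero vector of $\mathcal L_1(X)$ of norm at most $s$. There are $O(s^LN\Delta)$ such vectors, and each arises from $\lesssim1$ values of $n$. These $n$ therefore contribute
$$\lesssim J^2s^LN\Delta\asymp N\bigl(J^{L-2k}\Delta^{-k}\bigr)^{1/(L-k)}.$$
We may thus discard all $n$ with
$$J_n^{L-2k}\ll\Delta^k.\tag{3.5}$$
The remaining $n$ have $1\le k\le d/2$. For them $L\ge3$, and $J_n\ll Q^{2/3}$ by (3.4).

*Step 2: primitive elements.* Let $J_n^*(M)$ count the elements of $\mathcal D_n(M,1)$ with $\gcd(a,n)=1$. We claim that
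$$\sum_{n\le N}J_n^*(M)^2\lesssim N\qquad\text{if }N\le X^{1/2}.\tag{3.6}$$
As $N\le M$, each $\mathbf h$ occurs with $O(1)$ primitive pairs $(n,a)$. Hence $\sum_nJ_n^*(M)\ll Q$, and the $n$ with $J_n\le N/Q$ contribute $O(N)$.

For the other $n$ we have $\Delta=X/(QN)\ge Q^{3/2}/J_n$. Thus (3.5) holds whenever $J_n\ll Q^{3k/(2L)}$. By (3.4), this leaves only $k=1$ and $J_n\asymp J$ with $Q^{1/L}\le J\ll Q^{2/L}$.

In that case $\mathcal D_n(M,1)$ consists of multiples of one element $(a,\mathbf h)\in\mathcal D_n(M,C/J)$. If $J_n^*(M)>0$, then $\gcd(a,n)=1$. So the number of relevant $n$ is $\ll\#\Theta(C/J)\ll Q^{2/L}/J$. Furthermore, $(a,n\mathbf h)$ gives a nonzero vector of $\mathcal L_1(X)^*$ of norm $O(N/J)$. Hence $N/J\gg(X/Q)^{1/L}\ge Q^{2/L}$. These $n$ contribute $\ll JQ^{2/L}\ll N$, which proves (3.6).

*Step 3: three kinds of elements.* Call $(a,\mathbf h)\in\mathcal D_n(M,1)$ *major* if it is zero or if $\gcd(a,n)\ge NX^{-1/2}$. Otherwise call it *minor* if $\gcd(a,n)<N/Q^2$, and *intermediate* if not. Let $U_n$ count the major elements. Let $U_n'(s)$ and $U_n''(s)$ count the intermediate and the minor elements of $\mathcal D_n(M,s)$, where $Q^{-1/L}\le s\le1$.

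Exactly $J^*_{n/g}(gM)$ elements have $\gcd(a,n)=g$. Cauchy–Schwarz and (3.6), applied to $(N/g,gM)$, give
$$\sum_{n\le N}U_n^2\lesssim N.\tag{3.7}$$
For fixed $\mathbf h$, the pairs $(n,a)$ with $n\le N$, $|n\theta_{\mathbf h}-a|\le s/M$ and $\gcd(a,n)\asymp G$ number $O(G+sN/(MG))$. Therefore
$$\sum_{n\le N}U_n'(s)\lesssim s^dQN\Bigl(\frac1{X^{1/2}}+\frac{Q^2}X\Bigr),\qquad\sum_{n\le N}\bigl(U_n'(s)+U_n''(s)\bigr)\lesssim s^dQN\Bigl(\frac1{X^{1/2}}+\frac sM\Bigr).\tag{3.8}$$

We also claim that
$$\sum_{n\le N}U_nU_n''(s)\lesssim s^dN.\tag{3.9}$$
Let $\mathcal F$ be the set of triples $(q,a',\mathbf h')$ with $q\ge1$, $\gcd(q,a')=1$, $\mathbf h'\in\Theta$ and
$$K:=\max(q,X|q\theta_{\mathbf h'}-a'|)\le X^{1/2}.$$
Then $\#\mathcal F\ll Q$. Each triple contributes $\gg X^{1/2}/K$ to $\sum_{n\le X^{1/2}}J_n(X^{1/2})$, so $\sum_{\mathcal F}1/K\lesssim1$ by Lemma 3.2. Every major element has the form $(ga',\mathbf h')$ for such a triple, with $n=gq$ and $g\le N/K$.

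Fix the triple and $\mathbf h\in\Theta(s)$. The integer points $(g,a)$ with $|g|\le N/K$ and $|gq\theta_{\mathbf h}-a|\le s/M$ number $O(N/(KM))$, unless they are collinear. In the collinear case, $(n,a)=(gq,a)$ is determined by its greatest common divisor, so at most $N/Q^2$ points give minor elements. The sum in (3.9) is thus $\lesssim s^dQ(N/M+N/Q)\ll s^dN$.

*Step 4: choice of scale.* Let $n$ be one of the integers remaining after Step 1, and suppose that $J_n>2U_n$. Let $s$ run over the powers of $2$ in $[Q^{-1/L},1]$, and let $s_0$ be the least of them. Take the least $s$ for which $D:=\#\mathcal D_n(M,s)>2U_n$. Then
$$D\le2\bigl(U_n'(s)+U_n''(s)\bigr),\qquad J_n^2\ll s^{-2k}D^2\le s^{-d}D^2.$$
If $s>s_0$, then $D\ll\#\mathcal D_n(M,s/2)\le2U_n$. If $s=s_0$, then $D\ll s_0^dQ$. Since $U_n\ll Q^{2/3}$, every remaining $n$ satisfies
$$J_n^2\ll U_n^2+Q\bigl(U_n'(s_0)+U_n''(s_0)\bigr)+\sum_ss^{-d}\bigl(Q^{2/3}U_n'(s)+U_nU_n''(s)\bigr).$$
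By (3.7)–(3.9) and $L\ge3$, the sum over $n$ is
$$\lesssim N\bigl(1+Q/M+Q^{5/3}X^{-1/2}+Q^{11/3}X^{-1}\bigr)\ll N.\qquad∎$$

## 4. Linear and bilinear sums

We now turn the moment bounds into cancellation. Fix an even Schwartz function $w_0\ge0$ such that $w_0\ge1$ on $[-1,1]$ and $\widehat w_0$ is supported in $[-1,1]$.

**Lemma 4.1.** *Under the hypotheses of Proposition 3.3, the inequality*
$$\|m\theta_{\mathbf h}-m'\theta_{\mathbf h'}\|\le1/N$$
*has $\lesssim M^2(1+Q^2/N)$ solutions with $|m|,|m'|\le M$ and $\mathbf h,\mathbf h'\in\Theta$.*

*Proof.* Majorize the condition $\|\xi\|\le1/N$ by $\sum_kw_0(N(\xi+k))$, and insert $w_0(m/M)w_0(m'/M)$. Poisson summation in $k$, $m$ and $m'$ bounds the count by $O(M^2N^{-1}\sum_{|n|\le N}J_n(M)^2)$. Now use Proposition 3.3 and $J_0(M)\ll Q$. ∎

For the rest of this section and in Section 5, put
$$Q=X^{1/4+\delta},\qquad t=X^{\delta/(2L)},\qquad0<\delta\le1/100.$$
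A *weight* is a smooth function supported in $[1/2,2]$ whose $j$th derivative is $O_j(1)$ for every $j\ge0$.

**Proposition 4.2.** *Let $MN\asymp X$ and $M\ge X^{1/4+2\delta}$. Let $\alpha_m,\beta_n\lesssim1$ be supported on $m\asymp M$ and $n\asymp N$. Suppose that either* (I) *$\alpha_m=w(m/M)$ for a weight $w$, or* (II) *$M\le X^{1/2-3\delta}$. Then*
$$\Sigma:=\sum_{\mathbf h\in\Theta\setminus\{0\}}\Bigl|\sum_{m,n}\alpha_m\beta_n\mathrm e(mn\theta_{\mathbf h})\Bigr|\lesssim Xt^{-1/2}.$$

*Proof.* In case (I), the sum over $m$ is negligible unless $\|n\theta_{\mathbf h}\|\le X^\varepsilon/M$. Thus (3.3) gives $\Sigma\lesssim X/t$.

In case (II), replace the absolute values by unimodular coefficients and apply Cauchy–Schwarz in $n$, with the majorant $w_0(n/N)$. This gives $\Sigma^2\lesssim N^2E$, where $E$ counts the solutions of $\|m\theta_{\mathbf h}-m'\theta_{\mathbf h'}\|\le1/N$ with $m,m'\asymp M$ and $\mathbf h,\mathbf h'\in\Theta\setminus\{0\}$.

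For each $1\le j\le t$, the pair $(j\mathbf h,j\mathbf h')$ gives a solution for $A/t$ and $N/t$. Each new solution arises $\lesssim1$ times. For large $X$, the new level $Q'=t^dQ$ satisfies
$$Q'\le M,\qquad Q'^2\le N/t,\qquad Q'\le(MN/t)^{3/11}.$$
Lemma 4.1 gives $tE\lesssim M^2$, as required. ∎

## 5. Products of four smooth variables

This section treats the sums left over by Proposition 4.2. Put $P=X^{1/4}$ and $W=X^\delta$, so that $Q=PW$. Suppose that
$$N_0\ll W^6,\qquad PW^{-5}\le N_1,\dots,N_4\le PW^2,\qquad N_0N_1N_2N_3N_4\asymp X.$$
For weights $w_i$ and coefficients $\gamma_u\lesssim1$, put
$$S_{\mathbf h}=\sum_{u\asymp N_0}\gamma_u\sum_{n_1,\dots,n_4}\prod_{i=1}^4w_i(n_i/N_i)\,\mathrm e(un_1n_2n_3n_4\theta_{\mathbf h}).$$

**Proposition 5.1.** *If $\delta$ is a sufficiently small absolute constant, then $\sum_{\mathbf h\in\Theta\setminus\{0\}}|S_{\mathbf h}|\lesssim X/t$.*

We write $F\preceq G$ if $F\ll W^CG$, where the exponent $C$ depends on neither $d$ nor $\delta$.

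Let $\Gamma_{\mathbf h}=\{(q,X(q\theta_{\mathbf h}-a)):q,a\in\mathbb Z\}$. This lattice has determinant $X$, so its first minimum $K_{\mathbf h}$ is at most $P^2$. By (3.1),
$$\#\{x\in\Gamma_{\mathbf h}:0<|x|\le R\}\ll R^2/X+R/K_{\mathbf h}.\tag{5.1}$$
Counting the multiples of a shortest vector in (3.3), with $M=N=P^2$, gives
$$\sum_{\mathbf h\in\Theta\setminus\{0\}}1/K_{\mathbf h}\lesssim1/t.\tag{5.2}$$

### 5.1. Frequencies close to rationals

Small values of $K_{\mathbf h}$ are handled by the classical fourth moment bound [Mo, Theorem 10.1]:
$$\sum_{\chi\bmod q}\int_{-Z}^Z|L(\tfrac12+iy,\chi)|^4\,dy\ll_\varepsilon(qZ)^{1+\varepsilon}\qquad(Z\ge1).\tag{5.3}$$

**Lemma 5.2.** *One has $|S_{\mathbf h}|\lesssim X/K_{\mathbf h}+W^6(XK_{\mathbf h})^{1/2}$.*

*Proof.* A shortest vector gives $\theta_{\mathbf h}=a/q+\beta$ with $\gcd(a,q)=1$ and $K_{\mathbf h}=qZ$, where $Z=\max(1,X|\beta|)$. For $n\asymp X$, Mellin inversion with a fixed smooth cutoff gives
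$$\mathrm e(\beta n)=\int I(y)(n/X)^{iy}\,dy.$$
The second derivative test gives $I(y)\ll Z^{-1/2}$ for $|y|\asymp Z$. Elsewhere, integration by parts gives $I(y)\ll_j(Z+|y|)^{-j}$.

Put $g_0=\gcd(u,q)$ and $q_0=q/g_0$. Successively put $g_i=\gcd(n_i,q_{i-1})$ and $q_i=q_{i-1}/g_i$. There are $\lesssim1$ choices of $(g_0,\dots,g_4)$; fix one. The remaining additive character has modulus $q_4$ and argument coprime to $q_4$. Expanding it in Dirichlet characters, with Gauss sums $\tau(\chi)$, bounds the contribution by
$$\lesssim\frac{N_0}{g_0q_4}\sum_{\chi\bmod q_4}|\tau(\bar\chi)|\int|I(y)|\prod_{i=1}^4|D_i(\chi,y)|\,dy,\qquad D_i=\sum_{(n,q_i)=1}\chi(n)n^{iy}w_i\Bigl(\frac{g_in}{N_i}\Bigr).$$
We may assume $N_i/g_i\ge1/2$. Apply Mellin inversion to $w_i$ and move to the critical line. This gives $D_i=R_i+E_i$, where the residue $R_i$ vanishes unless $\chi$ is principal, and
$$R_i\ll\frac{N_i}{g_i}(1+|y|)^{-10},\qquad E_i\lesssim\Bigl(\frac{N_i}{g_i}\Bigr)^{1/2}\int\frac{|L(\frac12+iy'-iy,\chi)|}{(1+|y'|)^{10}}\,dy'.$$

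For principal $\chi$ we have $|\tau(\chi)|\le1$ and $L(\frac12+iy,\chi)\lesssim1+|y|$. The terms containing some $R_i$ therefore contribute $\lesssim X/(g_0\cdots g_4q_4Z)=X/K_{\mathbf h}$.

For $E_1E_2E_3E_4$, use $|\tau(\chi)|\le q_4^{1/2}$, Hölder's inequality and (5.3). The contribution is $\lesssim N_0(Xq_4Z)^{1/2}$. ∎

### 5.2. Uniformity along a closed horocycle

Let $\mathcal X$ be the space of unimodular planar lattices, with its invariant probability measure. Put
$$u_s(z_1,z_2)=(z_1,z_2+sz_1),\qquad x_\xi=\{(n/P,\ P(n\xi-k)):n,k\in\mathbb Z\}.$$
Then $x_{\xi+s/P^2}=u_sx_\xi$. Let $\|f\|_\ell$ be the largest sup norm of the Lie derivatives of $f$ of order at most $\ell$.

We use effective mixing and effective equidistribution of closed horocycles; see [KM, Theorem 2.1 and the proof of Theorem 2.3], and also [St]. There are absolute constants $\ell\ge1$ and $\gamma>0$ such that, for smooth $f$ with bounded derivatives,
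$$\int_{\mathcal X}(f\circ u_s)\bar f=\Bigl|\int_{\mathcal X}f\Bigr|^2+O\bigl((1+|s|)^{-\gamma}\|f\|_\ell^2\bigr),\tag{5.4}$$
$$\int_0^1f(x_\xi)\,d\xi=\int_{\mathcal X}f+O(P^{-\gamma}\|f\|_\ell).\tag{5.5}$$

**Lemma 5.3.** *There is an absolute $\gamma_1\in(0,1)$ with the following property. If $\int_{\mathcal X}f=0$ and $F(\xi)=f(x_\xi)$, then for every integer $T\ge1$,*
$$\int_0^1\!\!\int_0^1\Bigl|\frac1T\sum_{j=1}^TF(\xi+j\zeta)\Bigr|^{10}d\xi\,d\zeta\ll\|f\|_\ell^{10}\,(T^{-5}+P^{-\gamma_1}).$$

*Proof.* Normalize $\|f\|_\ell=1$ and write $\Delta_yF(\xi)=F(\xi+y)\overline{F(\xi)}$. Recall the Gowers norm
$$\|F\|_{U^9}^{512}=\int_{(\mathbb R/\mathbb Z)^{10}}\Delta_{y_1}\cdots\Delta_{y_9}F(\xi)\,d\xi\,dy.$$
Expand the tenth power. There are $O(T^5)$ tuples $(j_1,\dots,j_{10})$ in which no value occurs exactly once. Every other tuple contributes at most $\|F\|_{U^9}$, by the generalized von Neumann inequality [Go, §3]. Its proof by Cauchy–Schwarz applies on $\mathbb R/\mathbb Z$, since multiplication by a nonzero integer preserves Haar measure. It remains to bound $\|F\|_{U^9}$ by a negative power of $P$.

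If $y$ is the difference of two independent samples from a probability measure $\mu$, then every bounded $g$ satisfies
$$\Bigl|\int g\Bigr|^2\le\int|g*\mu|^2=\mathbb E_y\int\Delta_yg.$$
The operators $\Delta_y$ commute, so we may apply this to each $y_i$ in turn. We obtain
$$\|F\|_{U^9}^{512}\le\mathbb E\int_0^1f_9(x_\xi)\,d\xi,\qquad f_0=f,\quad f_i=(f_{i-1}\circ u_{s_i})\overline{f_{i-1}}.$$
Here $s_i$ is the difference of two independent uniform points of $[0,S_i]$, and we choose $S_i=S^{C^i}$ with $S,C\ge2$.

We have $|f_i|\le1$ and $\|f_i\|_\ell\ll S_i^{C_1}$, with $C_1$ absolute and independent of $C$. Outside an event of probability $O(1/S)$, we have $|s_i|\ge S_i/S$ for all $i$. For a large absolute $C$, (5.4) then gives $|\int f_i|\le|\int f_{i-1}|^2+O(1/S)$. Hence $\int f_9\ll1/S$, and (5.5) yields
$$\|F\|_{U^9}^{512}\ll1/S+P^{-\gamma}S_9^{C_1}.$$
Take $S$ to be a small absolute power of $P$. ∎

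We now fix
$$T=\lfloor P^{\gamma_1/5}\rfloor,\qquad V=T^{1/32},\qquad P_1=PW^{10}.$$
Neither $T$ nor $V$ depends on $d$ or $\delta$.

### 5.3. The spacing problem

Consider the pairs $(\mathbf h,n)$ with $\mathbf h\in\Theta$, $K_{\mathbf h}\ge P^2/V$ and $PW^{-10}\le n\le P_1$. Call such a pair *good* if every primitive vector of $\Gamma_{\mathbf h}$, with first coordinate $q\ge1$ and norm $K$, satisfies
$$\gcd(n,q)\le V^4K^2/X.\tag{5.6}$$
Only $P^2/V\le K\le X$ is relevant. There are $O(V^2K^2/X)$ primitive vectors of norm $\asymp K$, and each excludes $\lesssim P_1X/(V^4K^2)$ values of $n$. Hence $\preceq P^2/V^2$ pairs fail to be good.

For two good pairs $(\mathbf h,n)$ and $(\mathbf h',n')$, put $\omega=n\theta_{\mathbf h}$, $\omega'=n'\theta_{\mathbf h'}$ and
$$r(\omega,\omega')=\#\{(a,a'):|a|,|a'|\le P_1,\ \|a\omega-a'\omega'\|\le P^{-2}\}.$$

**Lemma 5.4.** *Summing over all choices of two good pairs, one has $\sum r(\omega,\omega')^2\preceq V^4P^4$.*

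*Proof.* The lattice $\Xi=\{(a/P,\,a'/P,\,P^2(a\omega-a'\omega'-k))\}\subset\mathbb R^3$ is unimodular. By (3.1),
$$r(\omega,\omega')\preceq1+\lambda_1(\Xi)^{-1}+\lambda_1(\Xi^*)^{-1}.$$
Both minima are at least $P^{-2}$, and there are $\preceq P^4$ choices in all. It suffices to show, for $s\le1/2$, that each minimum is at most $s$ for $\preceq V^4s^2P^4$ choices.

*Short vectors of $\Xi$.* Here $s\ge1/P$, and
$$\|an\theta_{\mathbf h}-a'n'\theta_{\mathbf h'}\|\le s/P^2$$
for some nonzero $(a,a')$ with $|a|,|a'|\le sP$. If $aa'\ne0$, use the divisor bound and Lemma 4.1 with $M=sPP_1$ and $N=P^2/s$. This gives $\preceq s^2P^4$ choices.

If, say, $a'=0$, then $an$ is the first coordinate of a nonzero vector of $\Gamma_{\mathbf h}$ of norm $\preceq sP^2$. By (5.1), there are $\preceq sVP$ such pairs $(\mathbf h,n)$. They give $\preceq sVP^3\le Vs^2P^4$ choices.

*Short vectors of $\Xi^*$.* Here $\|D\omega\|\le s/P$ and $\|D\omega'\|\le s/P$ for some integer $1\le D\le sP^2$. Let $\nu_D$ count the good pairs with $\|Dn\theta_{\mathbf h}\|\le s/P$. The number of choices is at most $\sum_D\nu_D^2$. By (3.2),
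$$\nu_D\le\sum_{n\le P_1}J_{Dn}(P/s)\preceq P\,J_D(P^2/s).$$
It is therefore enough to prove that
$$\sum_{D\le sP^2}J_D(P^2/s)\,\nu_D\preceq V^4s^2P^3.\tag{5.7}$$

Fix a frequency $\mathbf g\in\Theta$ counted by $J_D(P^2/s)$. Then $D$ is the first coordinate of a vector of $\Gamma_{\mathbf g}$ of norm at most $sP^2$. All such vectors are collinear, since $2s^2P^4<X$. Let $q'\ge1$ be the first coordinate of a shortest one. Then $Dn=iq'$ with $1\le i\le sP^2P_1/K_{\mathbf g}$.

Fix also $\mathbf h$, and consider the integer points $(i,a)$ with
$$|i|\le sP^2P_1/K_{\mathbf g},\qquad|iq'\theta_{\mathbf h}-a|\le s/P.$$
Each gives $\lesssim1$ pairs $(D,n)$. If these points are not collinear, there are $\preceq s^2P^2/K_{\mathbf g}$ of them.

If they are collinear, the vectors $(Dn,X(Dn\theta_{\mathbf h}-a))$ are positive multiples $lx$ of one primitive vector $x\in\Gamma_{\mathbf h}$. Let $x$ have first coordinate $q$ and norm $K$. Then $lK\le sP^2P_1$ and $n\mid lq$. For a good pair, (5.6) gives
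$$n\le l\gcd(n,q)\le lV^4K^2/X\le V^4s^2P_1^2/l.$$
Hence $l\preceq V^4s^2P$.

Thus each $(\mathbf g,\mathbf h)$ contributes $\preceq s^2P^2/K_{\mathbf g}+V^4s^2P$ to (5.7). Summing with (5.2), $K_{\mathbf 0}=1$ and $\#\Theta\preceq P$ completes the proof. ∎

### 5.4. Proof of Proposition 5.1

By Lemma 5.2 and (5.2), the nonzero $\mathbf h$ with $K_{\mathbf h}<P^2/V$ contribute
$$\lesssim X/t+W^7XV^{-1/2}.\tag{5.8}$$
We show that the other frequencies contribute $\preceq X/V$.

*Passage to the horocycle.* Poisson summation in $n_1$ gives
$$\sum_{n_1,n_2}w_1(n_1/N_1)w_2(n_2/N_2)\,\mathrm e(\xi n_1n_2)=N_1\Psi(x_\xi),$$
where
$$\Psi(x)=\sum_{\mathbf z\in x}g(\mathbf z),\qquad g(z_1,z_2)=w_2(Pz_1/N_2)\,\widehat w_1(-N_1z_2/P).$$
Since $w_1(0)=w_2(0)=0$, we have $g(0)=0$ and $\int g=0$. Siegel's mean value formula $\int_{\mathcal X}\Psi=g(0)+\int g$ shows that $\Psi$ has mean zero.

The Lie derivatives of $g$ of order at most $\ell$ are $\preceq(1+|\mathbf z|)^{-3}$. Hence those of $\Psi$ are $\preceq1/\lambda_1(x)$.

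Convolve the indicator of $\{\lambda_1\ge1/(2V)\}$ with a fixed smooth probability density near the identity of $\mathrm{SL}_2(\mathbb R)$. This gives a cutoff $\Upsilon$ with $\|\Upsilon\|_\ell\ll1$, equal to $1$ for $\lambda_1\ge1/V$ and to $0$ for $\lambda_1<1/(4V)$. Put
$$f=\Upsilon\Psi-\int_{\mathcal X}\Upsilon\Psi,\qquad F(\xi)=f(x_\xi).$$
The set $\{\lambda_1\le s\}$ has measure $O(s^2)$, so
$$\|f\|_\ell\preceq V,\qquad|\Psi-f|\preceq V^{-1}+\lambda_1^{-1}\mathbf 1_{\lambda_1\le1/V}.$$

If $\lambda_1(x_{m\theta_{\mathbf h}})\le s<1$, then $\|km\theta_{\mathbf h}\|\le s/P$ for some $1\le k\le sP$. By (5.1) and the divisor bound, this happens for $\preceq s^2P^2+sPV$ integers $m\le P_1^2$. Summing over dyadic $s\in[1/P,1/V]$ gives
$$\sum_{m\le P_1^2}|(\Psi-f)(x_{m\theta_{\mathbf h}})|\preceq P^2/V.$$
So replacing $\Psi$ by $f$ costs $\preceq X/V$ in total.

Put $n=un_4$. Discarding the pairs $(\mathbf h,n)$ that are not good costs $\preceq N_1N_3V\cdot P^2/V^2\preceq X/V$. It remains to prove that
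$$\sum_{(\mathbf h,n)\text{ good}}\Bigl|\sum_aw_3(a/N_3)F(a\omega)\Bigr|\preceq P^3/V,\qquad\omega=n\theta_{\mathbf h}.\tag{5.9}$$

*The Burgess shift.* Put
$$Y=\lfloor N_3/(TV^2)\rfloor,\qquad G(\xi,\zeta)=\frac1T\sum_{j=1}^TF(\xi+j\zeta).$$
Replace $a$ by $a+jb$, and average over $1\le j\le T$ and $1\le b\le Y$. The weight changes by $O(V^{-2})$. Up to an error $\preceq P^3/V$, the left side of (5.9) is therefore $O(\Omega/Y)$, where
$$\Omega=\sum_{(\mathbf h,n)\text{ good}}\ \sum_{a\le2N_3}\ \sum_{b\le Y}|G(a\omega,b\omega)|.$$

Divide $(\mathbb R/\mathbb Z)^2$ into $R^2$ equal squares, with $R=\lceil TV^2P^2\rceil$. Since $|F'|\preceq VP^2$, the oscillation of $G$ on a square is $\preceq1/V$. Let $\mu_\sigma$ count the terms of $\Omega$ for which $(a\omega,b\omega)$ lies in the square $\sigma$. Then
$$\sum_\sigma\mu_\sigma\preceq P^3Y,\qquad\sum_\sigma\mu_\sigma^2\le\sum r(\omega,\omega')^2\preceq V^4P^4,$$
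by Lemma 5.4. By Lemma 5.3,
$$\sum_\sigma\inf_\sigma|G|^{10}\le R^2\iint|G|^{10}\preceq V^{14}P^4T^{-3}.$$
Apply Hölder's inequality with exponents $5/4$, $10$, $10$. Since $1/Y\preceq TV^2/P$, we get
$$\frac\Omega{P^3Y}\preceq\frac1V+\Bigl(\frac{V^{18}P^8T^{-3}}{P^6Y^2}\Bigr)^{1/10}\preceq\frac1V+\Bigl(\frac{V^{22}}T\Bigr)^{1/10}=\frac2V.$$
This proves (5.9).

Together with (5.8), we have shown that
$$\sum_{\mathbf h\in\Theta\setminus\{0\}}|S_{\mathbf h}|\lesssim X/t+W^CXV^{-1/2}$$
with $C$ absolute. As $V$ is of the order of an absolute power of $X$, we can choose an absolute $\delta>0$ with $W^{C+1}\ll V^{1/2}$. Since $t\le W$, the proposition follows. ∎

## 6. Primes in shrinking windows

We fix $\delta$ as in Proposition 5.1 and set $c_0=\frac14+\frac\delta2$. Let $\Lambda$ be the von Mangoldt function.

### 6.1. The exponential sum estimate

**Theorem 6.1.** *There are $\eta_0>0$ and $j_0\ge1$, depending only on $d$, such that the following holds. If $A$ is admissible of level $Q\le X^{1/4+\delta}$ and $\psi$ is smooth and supported in $[1/2,2]$, then*
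$$\sum_{\mathbf h\in\Theta\setminus\{0\}}\Bigl|\sum_n\Lambda(n)\psi(n/X)\,\mathrm e(n\theta_{\mathbf h})\Bigr|\ll\|\psi\|_{C^{j_0}}X^{1-\eta_0}.$$

*Proof.* Dividing $A$ by a scalar greater than $1$ enlarges $\Theta$, so we may assume $Q=X^{1/4+\delta}$. Let $\mu_0$ be the Möbius function restricted to $[1,(2X)^{1/10}]$. Heath-Brown's identity [HB] states that, on $[1,2X]$,
$$\Lambda=\sum_{j=1}^{10}(-1)^{j-1}\binom{10}j\,\mu_0^{*j}*1^{*(j-1)}*\log.$$
Insert a smooth dyadic partition in each variable, and keep the pieces meeting the support of $\psi(n/X)$. Then separate the variables by Mellin inversion of $\psi$.

This multiplies each weight by a factor $x^{iy}$. The estimates of Sections 4 and 5 are homogeneous in each weight and, for fixed $\varepsilon$, use finitely many of its derivatives. The twist therefore costs a fixed power of $1+|y|$, which is absorbed by $\|\psi\|_{C^{j_0}}$.

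We are left with $\lesssim1$ multilinear sums whose variables have sizes $X^{\alpha_1}\ge X^{\alpha_2}\ge\dots\ge1$, with product $\asymp X$. Every variable with $\alpha_i\ge1/5$ carries a weight, up to a factor $\log X$. Proposition 4.2 applies if $\alpha_1\ge\frac14+2\delta$, or if some subsum of the $\alpha_i$ lies in $[\frac14+2\delta,\frac12-3\delta]$.

Suppose that neither happens. The first partial sum to reach $\frac14+2\delta$ then exceeds $\frac12-3\delta$. Its last term, and hence each of its terms, exceeds $\frac14-5\delta$. It must therefore be $\alpha_1+\alpha_2$. The remaining exponents total at least $\frac12-4\delta-o(1)$, so the same reasoning applies to $\alpha_3+\alpha_4$.

Thus $\alpha_1,\dots,\alpha_4\in[\frac14-5\delta,\frac14+2\delta]$, and the product of the other variables is $O(X^{6\delta})$. Proposition 5.1 applies. We may take $\eta_0=\delta/(5L)$. ∎

### 6.2. Counting primes in a window

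**Theorem 6.2.** *Let $\mathcal S\subset\mathbb R^d$ be compact and of positive volume. Suppose that, for some $\nu>0$, the $\varepsilon$-neighbourhood of $\partial\mathcal S$ has volume $O(\varepsilon^\nu)$ for $0<\varepsilon<1$. There is $\eta>0$ such that*
$$\#\{(p,\mathbf k):p\le X,\ \mathbf k\in\mathbb Z^d,\ p\mathbf v-\mathbf k\in\mathbf y+A\mathcal S\}=\frac{\operatorname{vol}\mathcal S}Q\,\pi(X)\bigl(1+O(X^{-\eta})\bigr),$$
*uniformly in $\mathbf y\in\mathbb R^d$ and in admissible $A$ of level $Q\le X^{c_0}$. The same holds with $\operatorname{int}\mathcal S$ in place of $\mathcal S$.*

*Proof.* Put $\varepsilon=X^{-\eta_1}$, with $\eta_1>0$ small in terms of $d$. Convolution at scale $\varepsilon$ gives smooth functions $g^\pm$ with uniformly bounded supports such that
$$0\le g^-\le\mathbf 1_{\operatorname{int}\mathcal S}\le\mathbf 1_{\mathcal S}\le g^+\le1,\qquad\int g^\pm=\operatorname{vol}\mathcal S+O(\varepsilon^\nu),\qquad\widehat{g^\pm}(\mathbf x)\ll_j(1+\varepsilon|\mathbf x|)^{-j}.$$
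Poisson summation gives
$$G^\pm(n):=\sum_{\mathbf k}g^\pm\bigl(A^{-1}(n\mathbf v-\mathbf k-\mathbf y)\bigr)=\frac1Q\sum_{\mathbf h}\widehat{g^\pm}(A^{\mathsf T}\mathbf h)\,\mathrm e(n\theta_{\mathbf h}-\mathbf h\cdot\mathbf y).$$
By Lemma 3.1(b), the terms outside $\Theta(\varepsilon^{-2})$ are negligible. The others are the frequencies of the admissible matrix $\varepsilon^2A$. Its level is $\varepsilon^{-2d}Q\le(\varepsilon X)^{1/4+\delta}$.

By Lemma 3.1(a), we have $G^\pm\ll1$ and $\sum_{n\le4\varepsilon X}G^\pm(n)\ll\varepsilon X/Q$. We may thus ignore the integers below $4\varepsilon X$ and the proper prime powers.

Bound $\mathbf 1_{[4\varepsilon X,X]}(n)/\log n$ above and below by sums of $O(\log X)$ nonnegative functions $\psi(n/X')$. We can arrange that $\varepsilon X\le X'\ll X$, that $\|\psi\|_{C^{j_0}}\ll\varepsilon^{-j_0}$, and that the two bounds agree outside intervals of total length $O(\varepsilon X)$.

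The zero frequency contributes
$$Q^{-1}\bigl(\operatorname{vol}\mathcal S+O(\varepsilon^\nu)\bigr)\bigl(\pi(X)+O(\varepsilon X)\bigr).$$
By Theorem 6.1, the other frequencies contribute $O(Q^{-1}\varepsilon^{-j_0}X^{1-\eta_0}\log X)$. This suffices when $\eta_1<\eta_0/(2j_0)$. ∎

*Proof of Theorem 1.2.* Let $m=\operatorname{len}(B)$. By Lemmas 2.2(b) and 2.4, Theorem 6.2 applies with $\mathcal S=\mathcal R$, $A=\Phi^m$ and $\mathbf y=f_B(0)$. Here $Q=\varphi^m$ and $\operatorname{vol}\mathcal S=1$. By Lemma 2.2(a), the number of primes $p\le X$ with $\mathrm{TB}_e(p)=B$ lies between the counts for $\operatorname{int}\mathcal R$ and for $\mathcal R$. ∎

*Proof of Theorem 1.3.* Take $\mathcal S=[-1,1]^d$ and $A=\rho I$, so that $Q=\rho^{-d}$. Condition (2.1) follows from bad approximability when $n\ne0$, and from $|\mathbf z|\ge1/\rho$ when $n=0$. Since $\rho<1/2$, each prime occurs with at most one $\mathbf k$. Apply Theorem 6.2. ∎

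## 7. Outlook and open problems

Theorem 1.2 does not reach the full range that one expects. The gain $c_0-1/4$ comes from the mixing rate through Lemma 5.3. It is very small, and we have not computed it.

**Problem 1.** Does Theorem 1.2 hold for every $c_0<1$?

No larger range is possible, since at $c_0=1$ the main term can tend to zero. For Zeckendorf numeration, a positive answer would give infinitely many primes with $\|p\varphi\|<p^{-1+\varepsilon}$, far beyond the exponent $1/3$ of [Ma]. A nearer goal is $3/11$. Proposition 3.3 already supplies the bilinear information below that exponent, so only the four-variable sums of Section 5 need a better estimate.
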